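\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cS}{{\cal S}}
\newcommand{\ua}{{\underline a}}
\newcommand{\ub}{{\underline b}}
\newcommand{\uc}{{\underline c}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{3cm}
{\Large\bf Killing spinors, parallel torsion and horizons\\[2mm] of 6-D supergravity}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{abstract}
We show that supersymmetric backgrounds of 6-dimensional (1,0) supergravity, with any number of tensor, vector and scalar multiplets and any gauging, preserve $N=1,2,4$ or $8$ supersymmetries. The $N=3$ descendant allowed by earlier classifications does not exist, and on solutions of the field equations the gravitino Killing spinor equation implies the other three. If the Killing spinors have compact isotropy group, the Killing spinor equations force the 3-form of the gravitational multiplet to be parallel and imply all the field equations. The $N=2$ solutions are then locally $\bR^{2,1}\times\Sigma$ or $AdS_3\times\Sigma$. The $N=4$ solutions are determined by a constant vector in $\bR^{3,1}$ and a solution of vortex equations on a surface. We extend the classification of supersymmetric horizons to active vector multiplets: they are either locally $AdS_3\times\Sigma$, with $\Sigma$ a 3-sphere, or warped products of $\bR^{1,1}$ with the horizon section. We also construct smooth $AdS_3\times S^3$ and $\bR^{3,1}\times S^2$ solutions with non-constant hypermultiplet scalars.
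\end{abstract}
\end{titlepage}

\section{Introduction}

The Killing spinor equations (KSEs) of many supergravity theories have been converted into conditions on the geometry and the fluxes, see \cite{review} for a review. The outcome is a list of the types of backgrounds that are algebraically possible. Such a list does not say which types actually occur. It may also miss restrictions that appear only when the coefficients of the KSEs are expressed in terms of the fields.

Here we address both questions for 6-dimensional (1,0) supergravity coupled to tensor, vector and scalar multiplets \cite{ns,frs,riccioni}. Solutions with at least one supersymmetry were characterized in \cite{gmr} for the minimal theory, in \cite{cmc,jks} for gauged models with one tensor multiplet, and in \cite{co,lv} for ungauged models with any number of them. The maximally supersymmetric ones were found in \cite{gmr,cfs}. The analysis for general couplings and any number $N$ of supersymmetries is due to Akyol and Papadopoulos \cite{ap}. They found six possible isotropy groups for the Killing spinors, and one further type of background, a descendant with $N=3$, whose existence was left undecided; see also \cite{ap3}. For compact isotropy groups they described the spacetime as a principal bundle, under the extra assumption that the 3-form is closed or that the vector bi-linears close under Lie brackets. The same authors classified supersymmetric horizons in the absence of vector multiplets \cite{ap2}, and posed as an open problem the existence of horizons with non-constant hypermultiplet scalars. For the model with one tensor multiplet and a gauged $U(1)$ R-symmetry, the supersymmetries of horizons were counted in \cite{kayani}.

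We first show that
\begin{equation}
N\in\{1,2,4,8\}
\end{equation}
for every supersymmetric configuration, whether or not it solves the field equations. So there is no $N=3$ descendant, and the isotropy group determines $N$ without exception. On solutions there are no descendants of any kind, since every solution of the gravitino KSE solves the remaining KSEs. Both statements follow from two identities which write components of the field equations as sums of squares. These are a pointwise form of the positivity that underlies the Witten--Nester argument \cite{nester,ghw}.

Next we turn to compact isotropy groups. We prove that the KSEs alone make the 3-form $H$ of the gravitational multiplet parallel with respect to the Levi-Civita connection, and that they imply all field equations. The assumptions of \cite{ap}, which originate in the heterotic analysis of \cite{het}, are therefore always satisfied. We then give necessary and sufficient conditions for $N=2$ in terms of first order equations on a 3-manifold, and for $N=4$ in terms of vortex equations on a surface.

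We use these results to classify horizons with active vector multiplets, a case which the maximum principle argument of \cite{ap2} does not reach. Finally, we examine whether the hypermultiplet scalars can vary on a smooth compact internal space. In the gauged model used in \cite{riccioni,ap} they cannot. For other target spaces and gaugings they can, and we give explicit solutions. One of them settles the existence problem of \cite{ap2} for $AdS_3$ horizons.

The plan is the following. Section 2 fixes the theory and recalls the conditions for one supersymmetry. Section 3 contains the two identities and the analysis of descendants. In section 4 we derive the properties common to all compact isotropy groups, and in sections 5 and 6 we treat $N=2$ and $N=4$. Section 7 deals with horizons, section 8 with examples, and section 9 contains our conclusions.

\section{$(1,0)$ supergravity}

\subsection{Fields and KSEs}

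We consider the two-derivative theory of \cite{riccioni} with $n_T$ tensor, $n_V$ vector and $n_H$ scalar multiplets, in a notation close to that of \cite{ap}. The spacetime $M$ is connected and its metric $g$ has mostly plus signature. Killing spinors are counted on the universal cover.

The tensor multiplet scalars are described by a matrix $(v_\alpha,x^m_\alpha)\in SO(1,n_T)$, with $v_\alpha v_\beta-x^m_\alpha x^m_\beta=\eta_{\alpha\beta}$. In terms of the 3-form field strengths $G^\alpha$, we set
\begin{equation}
H=v_\alpha G^\alpha~,\qquad H^m=x^m_\alpha G^\alpha~,\qquad T^m=x^m_\alpha dv^\alpha~,
\end{equation}
where $H$ is anti-self-dual and the $H^m$ are self-dual. The gauge fields $A^a$ have field strengths $F^a$ and kinetic matrix $f_{ab}=v_\alpha c^\alpha_{ab}$, where the $c^\alpha$ are constant invariant tensors. We assume that $f_{ab}$ is positive definite and denote contraction with it by $\langle\cdot,\cdot\rangle$.

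The hypermultiplet scalars $\phi$ take values in an arbitrary quaternionic K\"ahler manifold $(\cQ,g_\cQ)$ of scalar curvature $-4n_H(n_H+2)$. Its complex structures $I_r$, $r=1,2,3$, satisfy $I_1I_2=I_3$, and $\Omega^r=g_\cQ(\cdot,I_r\cdot)$. The gauge group acts on $\cQ$ through Killing vectors $\xi_a$ with moment maps $P^r_a$, and
\begin{equation}
D\phi=d\phi-A^a\xi_a~,\qquad \nabla P^r_a=-\tfrac12 i_{\xi_a}\Omega^r~,\qquad \mu^a_r=2f^{ab}P^r_b~.
\label{moment}
\end{equation}
The $Sp(1)$ part $\cC^rI_r$ of the gauge covariant connection on $\phi^*T\cQ$ has curvature $\cF^r=d\cC^r+\epsilon_{rst}\,\cC^s\wedge\cC^t$, given by the standard identity
\begin{equation}
\cF^r_{\mu\nu}=-\tfrac12\Omega^r(D_\mu\phi,D_\nu\phi)+\tfrac12\langle F_{\mu\nu},\mu_r\rangle~.
\label{calF}
\end{equation}
The gravitino, tensorini, hyperini and gaugini KSEs are, respectively,
\begin{align}
\cD_\mu\epsilon\equiv\big(\nabla_\mu-\tfrac18H_{\mu\nu\rho}\gamma^{\nu\rho}+\cC^r_\mu\rho_r\big)\epsilon&=0~,\nonumber\\
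\big(T^m_\mu\gamma^\mu-\tfrac1{12}H^m_{\mu\nu\rho}\gamma^{\mu\nu\rho}\big)\epsilon&=0~,\nonumber\\
\big(1+I_r\otimes\rho_r\big)\big(D_\mu\phi\otimes\gamma^\mu\epsilon\big)&=0~,\nonumber\\
\big(\tfrac14F^a_{\mu\nu}\gamma^{\mu\nu}+\tfrac12\mu^a_r\rho_r\big)\epsilon&=0~.
\label{kse}
\end{align}
Here $\epsilon$ has 8 real components, and the $Sp(1)$ generators $\rho_r$ commute with the gamma matrices and satisfy $\rho_r^2=-1$ and $\rho_1\rho_2=\rho_3$. The operator $\frac14(1+I_r\otimes\rho_r)$ projects on $Sp(1)$ singlets, so the third equation is the usual contraction of doublet indices. We call a spinor {\it parallel} if it solves the first equation and {\it Killing} if it solves all four.

\subsection{Field equations}

The Einstein equation is $E_{\mu\nu}=0$, where
\begin{align}
E_{\mu\nu}&=R_{\mu\nu}-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}-S_{\mu\nu}~,\nonumber\\
S_{\mu\nu}&=T^m_\mu T^m_\nu+\tfrac14H^m_{\mu\rho\sigma}H^m_\nu{}^{\rho\sigma}+g_\cQ(D_\mu\phi,D_\nu\phi)+\langle F_{\mu\rho},F_\nu{}^\rho\rangle\nonumber\\
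&\quad-g_{\mu\nu}\big(\tfrac18\langle F_{\rho\sigma},F^{\rho\sigma}\rangle-\tfrac14U\big)~,
\label{einstein}
\end{align}
and $U=\langle\mu_r,\mu_r\rangle$ is the scalar potential. The 3-forms obey $dG^\alpha=-\frac12c^\alpha_{ab}F^a\wedge F^b$. We count this Bianchi identity among the field equations. Its contraction with $v_\alpha$ is $\cB=0$, where
\begin{equation}
\cB=dH+T^m\wedge H^m+\tfrac12\langle F\wedge F\rangle~.
\label{bianchi}
\end{equation}
The other field equations are needed only for $T^m=H^m=0$, in which case they read
\begin{gather}
D^\mu D_\mu\phi=\tfrac12{\rm grad}\,U=\mu^a_rI_r\xi_a~,\qquad f_{ab}\hat D^\mu F^b_{\mu\nu}=-g_\cQ(\xi_a,D_\nu\phi)~,\nonumber\\
x^m_\alpha c^\alpha_{ab}\big(\tfrac12F^a_{\mu\nu}F^{b\mu\nu}-\mu^a_r\mu^b_r\big)=0~.
\label{matter}
\end{gather}
The derivative $\hat D$ acts on spacetime indices with the connection $\hat\nabla_\mu Y^\nu=\nabla_\mu Y^\nu+\frac12H^\nu{}_{\mu\lambda}Y^\lambda$, whose torsion is $H$. For $n_T=1$, these are the equations of \cite{jks} with $H=-e^{\varphi/2}G^+$, $H^1=e^{\varphi/2}G^-$, $T^1=\frac12d\varphi$ and $f_{ab}=\frac12e^{\varphi/2}\delta_{ab}$.

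An anti-self-dual 3-form satisfies the Jacobi identity $H_{[\mu\nu}{}^\lambda H_{\rho\sigma]\lambda}=0$, because the symmetric square of the ${\bf 10}$ is ${\bf 35}\oplus{\bf 20}'$ and does not contain the 4-forms. Consequently $\hat\nabla H=\nabla H$, and the curvature of $\hat\nabla$ and its Ricci tensor are
\begin{align}
\hat R_{\mu\nu,\rho\sigma}&=R_{\mu\nu,\rho\sigma}-\nabla_{[\mu}H_{\nu]\rho\sigma}-\tfrac14H_{\mu\nu\lambda}H_{\rho\sigma}{}^\lambda~,\nonumber\\
\hat R_{\nu\sigma}&\equiv\hat R_{\mu\nu,}{}^\mu{}_\sigma=E_{\nu\sigma}+S_{\nu\sigma}+\tfrac12\nabla^\mu H_{\mu\nu\sigma}~.
\label{hatR}
\end{align}

\subsection{Spinors}

As in \cite{ap}, we identify the spinors with $\bH^2$, on which $(\Lambda,a)\in SL(2,\bH)\cdot Sp(1)$ acts as $x\mapsto\Lambda x\bar a$. Vectors are Hermitian $2\times2$ quaternionic matrices, and the bi-linear of $x$ is the null vector $X=xx^\dagger$. Two spinors define the same null line exactly when they differ by right multiplication with a quaternion.

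Given $\epsilon\neq0$, choose a frame with $e_+=X$, metric $2e^+e^-+e^ie^i$ and volume form $e^-\wedge e^+\wedge e^{1234}$. Then $\gamma_+\epsilon=0$. On the span $W$ of the $e_i$ define $J_r$ by the Clifford products
\begin{equation}
(J_rY)\cdot\epsilon=Y\cdot\rho_r\epsilon~,\qquad Y\in W~.
\label{defJ}
\end{equation}
These satisfy $J_1J_2=J_3$. The forms $\omega^r_{ij}=g(e_i,J_re_j)$ are self-dual, and
\begin{equation}
\omega^r_{ij}\omega^r_{kl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\epsilon_{ijkl}~.
\label{complete}
\end{equation}
The spin lift $\frac14\omega^r_{ij}\gamma^{ij}$ of $J_r$ annihilates $Y\cdot\epsilon$ by chirality, so (\ref{defJ}) gives $(\frac14\omega^r_{ij}\gamma^{ij}+\rho_r)\epsilon=0$. The isotropy algebra of $\epsilon$ is thus described by
\begin{equation}
\big(\tfrac14\lambda_{\mu\nu}\gamma^{\mu\nu}+a_r\rho_r\big)\epsilon=0\quad\Longleftrightarrow\quad\lambda_{+\mu}=0~,\quad\lambda_{ij}\omega^r_{ij}=4a_r~.
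\label{iso}
\end{equation}
In this frame $H_{+ij}$ is anti-self-dual on $W$ and $H^m_{+ij}$ is self-dual, while
\begin{equation}
H_{+-i}=-\tfrac16\epsilon_{ijkl}H_{jkl}~,\qquad H^m_{+-i}=\tfrac16\epsilon_{ijkl}H^m_{jkl}~.
\label{dual}
\end{equation}

\subsection{KSEs revisited}

Let $L:W\to T\cQ$ be the restriction of $D\phi$, and let $\Pi L=\frac14(L-I_rLJ_r)$ be its orthogonal projection on the maps that intertwine $J_r$ with $I_r$. Let $F^\pm_{ij}$ be the self-dual and anti-self-dual parts of $F_{ij}$. The three algebraic KSEs hold for $\epsilon$ if and only if \cite{jks,ap}
\begin{gather}
T^m_+=0~,\qquad H^m_{+ij}=0~,\qquad D_+\phi=0~,\qquad F_{+i}=0~,\label{first}\\
T^m_i+H^m_{+-i}=0~,\qquad \Pi L=0~,\qquad F_{+-}=0~,\qquad F^+_{ij}=\tfrac12\mu_r\omega^r_{ij}~.\label{second}
\end{gather}
If $\epsilon$ is parallel, then $\hat\nabla X=0$ and $\hat\nabla J_r=-2\epsilon_{rst}\,\cC^sJ_t$ on $X^\perp/X$. By (\ref{iso}), the integrability condition of the gravitino KSE is
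\begin{equation}
\hat R_{\mu\nu,+\rho}=0~,\qquad \hat R_{\mu\nu,kl}\,\omega^r_{kl}=4\cF^r_{\mu\nu}~.
\label{int}
\end{equation}

\section{Parallel and Killing spinors}

\subsection{Parallel spinors}

Let $\bK$ be the set of quaternions that commute with $a$ for all $(\Lambda,a)$ in the holonomy group of $\cD$. This is a subalgebra of $\bH$, so it is $\bR$, $\bC$ or $\bH$. If $x\neq0$ is invariant, then $xq$ is mapped to $x\,aq\bar a$, and so it is invariant precisely when $q\in\bK$. The same computation applies to $xq+yq'$ when $x$ and $y$ are invariant and independent over $\bH$. Hence the parallel spinors, if there are any, form a $\bK$-vector space $\bK^\ell$ with $\ell=1$ or $2$. This reproduces the six cases of \cite{ap}, which are listed in table 1. The isotropy group is compact when $\ell=2$.

\subsection{Killing spinors}

Suppose that $\epsilon$ is parallel. No other KSE and no field equation is assumed. The first condition in (\ref{int}) gives $\hat R_{++}=0$, so that $E_{++}=-S_{++}$, or
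\begin{equation}
-E_{++}=|T^m_+|^2+\tfrac14|H^m_{+ij}|^2+|D_+\phi|^2+|F_{+i}|^2~.
\label{sq1}
\end{equation}
Here and below, $|\cdot|^2$ includes a sum over all free indices, with $f_{ab}$ used for the gauge indices. Thus (\ref{first}) is equivalent to $E_{++}=0$.

Assume now that (\ref{first}) holds, and consider the transverse trace $\hat R_{ii}$. The first condition in (\ref{int}) implies
\begin{equation}
\hat R_{ii}=\hat R_{ij,ij}+\hat R_{+i,-i}~,\qquad \hat R_{+-}=\hat R_{+i,-i}~,\qquad \hat R_{-+}=0~.
\end{equation}
It follows from (\ref{hatR}) and (\ref{dual}) that
\begin{equation}
\hat R_{+i,-i}=\hat R_{+-}-\hat R_{-+}=\nabla^\mu H_{\mu+-}=-dH_{1234}~.
\end{equation}
Next contract the second condition in (\ref{int}) with $\omega^r_{ij}$ and use (\ref{complete}). Since (\ref{hatR}) and the Jacobi identity give $\epsilon_{ijkl}\hat R_{ij,kl}=-6\,dH_{1234}$, we obtain $\hat R_{ij,ij}=2\cF^r_{ij}\omega^r_{ij}+3\,dH_{1234}$. Therefore
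\begin{equation}
E_{ii}+S_{ii}=\hat R_{ii}=2\cF^r_{ij}\omega^r_{ij}+2\,dH_{1234}~.
\label{trace}
\end{equation}
The terms in this equation are evaluated from (\ref{calF}), (\ref{bianchi}) and (\ref{einstein}), with the help of (\ref{dual}) and (\ref{first}). They are
\begin{align}
2\cF^r_{ij}\omega^r_{ij}&=(L,I_rLJ_r)+\langle F_{ij},\mu_r\rangle\omega^r_{ij}~,\nonumber\\
2\,dH_{1234}&=2\cB_{1234}-2T^m_iH^m_{+-i}-\tfrac12|F^+_{ij}|^2+\tfrac12|F^-_{ij}|^2~,\nonumber\\
S_{ii}&=|T^m_i|^2+|H^m_{+-i}|^2+|L|^2+|F_{+-}|^2+\tfrac12|F^+_{ij}|^2+\tfrac12|F^-_{ij}|^2+U~,
\label{pieces}
\end{align}
where $(L,L')=g_\cQ(Le_i,L'e_i)$. On substituting into (\ref{trace}), $F^-$ cancels. Using $|L|^2-(L,I_rLJ_r)=4|\Pi L|^2$ and $\omega^r_{ij}\omega^s_{ij}=4\delta^{rs}$, the remaining terms combine into
\begin{equation}
2\cB_{1234}-E_{ii}=|T^m_i+H^m_{+-i}|^2+4|\Pi L|^2+|F_{+-}|^2+\big|F^+_{ij}-\tfrac12\mu_r\omega^r_{ij}\big|^2~.
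\label{sq2}
\end{equation}
The four squares are those of the conditions (\ref{second}). We conclude that {\it a parallel spinor is Killing if and only if}
\begin{equation}
E_{++}=0~,\qquad E_{ii}=2\cB_{1234}~.
\label{criterion}
\end{equation}

\subsection{Descendants}

A descendant is a background with fewer Killing than parallel spinors. The conditions (\ref{criterion}) hold on every solution of the field equations, so {\it solutions have no descendants}.

For a general configuration, observe that (\ref{criterion}) does not involve the $J_r$. It depends on the spinor only through its null line. Let $\epsilon$ be Killing and $0\neq q\in\bK$. The parallel spinor $\epsilon q$ has the same null line as $\epsilon$ at one point, and hence everywhere, as both lines are $\hat\nabla$-parallel. So $\epsilon q$ is Killing as well. The Killing spinors therefore form a $\bK$-subspace of $\bK^\ell$, and {\it every supersymmetric configuration has $N=1,2,4$ or $8$}. The possibilities are collected in table 1.

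\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Isotropy group & Parallel spinors & $N$, KSEs only & $N$, solutions\\ \hline\hline
$Sp(1)\cdot Sp(1)\ltimes\bH$ & $\bR$ & 1 & 1\\ \hline
$U(1)\cdot Sp(1)\ltimes\bH$ & $\bC$ & 2 & 2\\ \hline
$Sp(1)\ltimes\bH$ & $\bH$ & 4 & 4\\ \hline\hline
$Sp(1)$ & $\bR^2$ & 1, 2 & 2\\ \hline
$U(1)$ & $\bC^2$ & 2, 4 & 4\\ \hline
$\{1\}$ & $\bH^2$ & 4, 8 & 8\\ \hline
\end{tabular}
\end{center}
\caption{\small The isotropy group of the parallel spinors, the space they span, and the non-zero values of $N$ allowed before and after the field equations are imposed.}
\end{table}

One can see directly what happens to the $N=3$ case of \cite{ap}. As linear equations for $D\phi$, its hyperini conditions do have solutions with $L\neq0$. However, the other KSEs require $\cF^r=\mu_r=0$ in that case. The first line of (\ref{pieces}) then gives $(L,I_rLJ_r)=0$, whereas $\Pi L=0$ gives $(L,I_rLJ_r)=|L|^2$. Thus $L=0$, and a fourth spinor is Killing. The obstruction is the identity (\ref{calF}), which ties two coefficients of the KSEs together.

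\section{Compact isotropy groups}

Suppose now that the Killing spinors span $\bK^2$. Again we assume no field equation. The bi-linears $X$ span the Hermitian matrices with entries in $\bK$. This is a Lorentzian subbundle $V\subset TM$ of rank 3, 4 or 6, and it has a $\hat\nabla$-parallel orthonormal frame $e_\ua$. Since $\bK^2$ always contains $\bR^2$, we use only two Killing spinors in this section and take $V$ to have rank 3.

\subsection{Tensorini}

The tensorini operator commutes with $Sp(1)$. It annihilates two spinors that are independent over $\bH$, and hence all spinors. So (\ref{first}) and (\ref{second}) hold for $T^m$ and $H^m$ in every null frame. This gives $T^m=H^m=0$, in agreement with \cite{ap}.

\subsection{Gaugini and hyperini}

Applying (\ref{first}) and (\ref{second}) to all Killing spinors shows that $i_XF=D_X\phi=0$ for $X\in V$. Fix one Killing spinor, choose $e_+,e_-,e_4$ to be a parallel frame of $V$, and set $e_r=-J_re_4$. Then the $e_r$ span $V^\perp$, and
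\begin{equation}
\omega^r=-e^r\wedge e^4-\tfrac12\epsilon_{rst}\,e^s\wedge e^t~,\qquad \hat\nabla e_r=-2\epsilon_{rst}\,\cC^se_t~.
\label{frame}
\end{equation}
Write $\phi_r=D_r\phi$. The map $\Pi L$ is quaternion-linear, so it vanishes if it vanishes on $e_4$. The gaugini and hyperini KSEs become
\begin{equation}
F_{st}=-\epsilon_{str}\,\mu_r~,\qquad I_r\phi_r=0~,
\label{mono}
\end{equation}
and the latter is equivalent to $\phi_r=-\epsilon_{rst}I_s\phi_t$.

We shall need the following consequence:
\begin{equation}
\Omega^r(\phi_p,\phi_q)=\epsilon_{pqs}\big(\tfrac12|D\phi|^2\delta_{sr}-g_\cQ(\phi_s,\phi_r)\big)~.
\label{fueter}
\end{equation}
By cyclic symmetry it suffices to take $(p,q)=(2,3)$. For $r=1$, the left hand side is $-g_\cQ(I_2\phi_2,I_3\phi_3)$. Taking the norm of $I_2\phi_2+I_3\phi_3=-I_1\phi_1$ shows that this equals $\frac12(|\phi_2|^2+|\phi_3|^2-|\phi_1|^2)$. For $r=2,3$, take the inner product of $\phi_1=I_3\phi_2-I_2\phi_3$ with $\phi_2$ and $\phi_3$, respectively.

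\subsection{Gravitino}

By (\ref{calF}), $\cF^r$ has components only along $V^\perp$. Since $V$ has a parallel frame, $\hat R_{\mu\nu,\ua\rho}=0$, and (\ref{int}) gives $\hat R_{\mu\nu,st}=-2\epsilon_{str}\cF^r_{\mu\nu}$. Substituting (\ref{mono}) and (\ref{fueter}) into (\ref{calF}), we find that the only non-vanishing components of $\hat R$ are
\begin{gather}
\hat R_{pq,st}=\epsilon_{pqr}\,\epsilon_{str'}\,Z_{rr'}~,\nonumber\\
Z_{rs}=\tfrac12|D\phi|^2\delta_{rs}-g_\cQ(\phi_r,\phi_s)+\langle\mu_r,\mu_s\rangle~.
\label{Z}
\end{gather}
The matrix $Z$ is symmetric. Hence $\hat R_{\mu\nu,\rho\sigma}=\hat R_{\rho\sigma,\mu\nu}$.

This symmetry constrains the torsion, in a way familiar from geometry with skew-symmetric torsion \cite{agricola}. First, the Ricci tensor of $\hat\nabla$ is symmetric, so $H$ is co-closed by (\ref{hatR}). Being anti-self-dual, it is also closed. The symmetry of $\hat R$ and the closure of $H$ read
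\begin{equation}
\nabla_{[\mu}H_{\nu]\rho\sigma}-\nabla_{[\rho}H_{\sigma]\mu\nu}=0~,\qquad\nabla_{[\mu}H_{\nu]\rho\sigma}+\nabla_{[\rho}H_{\sigma]\mu\nu}=0~.
\end{equation}
Thus $\nabla_\mu H_{\nu\rho\sigma}$ is symmetric in $\mu,\nu$ and skew-symmetric in $\nu,\rho$, which forces
\begin{equation}
\nabla H=\hat\nabla H=0~.
\label{parallel}
\end{equation}

\subsection{Field equations}

The field strengths $F^a$ have components along three directions only, so $F^a\wedge F^b=0$. As $G^\alpha=v^\alpha H$ is closed, the Bianchi identities hold. From (\ref{mono}) we have $\frac12F^a_{\mu\nu}F^{b\mu\nu}=\mu^a_r\mu^b_r$. This is enough for the last equation in (\ref{matter}), and it removes the term proportional to $g_{\mu\nu}$ in (\ref{einstein}). The trace of (\ref{Z}) is
\begin{equation}
\hat R_{rs}=g_\cQ(\phi_r,\phi_s)+U\delta_{rs}-\langle\mu_r,\mu_s\rangle=S_{rs}~,
\label{ricci}
\end{equation}
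and all other components of both tensors vanish. So the Einstein equation holds. Note that $\hat R_{rs}$ is positive semi-definite.

By (\ref{frame}), the tensor $e_r\otimes I_r$ is $\hat D$-parallel. Apply $I_s\hat D_s$ to $I_r\phi_r=0$, and use
\begin{equation}
\hat D_s\phi_r-\hat D_r\phi_s=-F^a_{sr}\xi_a-H_{123}\,\epsilon_{srp}\phi_p~.
\end{equation}
The torsion contributes a multiple of $I_p\phi_p=0$, and what remains is $D^\mu D_\mu\phi=\mu^a_rI_r\xi_a$. Finally, $f_{ab}F^b_{st}=-2\epsilon_{str}P^r_a$, so (\ref{moment}) gives
\begin{equation}
f_{ab}\hat D^sF^b_{st}=\epsilon_{str}\,g_\cQ(\xi_a,I_r\phi_s)=-g_\cQ(\xi_a,\phi_t)~,
\end{equation}
which is the gauge field equation.\footnote{In models with a gauge anomaly this equation has further terms, which are 5-forms built from $A$ and $F$ \cite{riccioni}. They vanish in a gauge where $A$ is pulled back from a 3-manifold, and sections 5 and 6 show that such a gauge exists.} In summary, {\it if the Killing spinors have compact isotropy group, then $H$ is parallel and all field equations follow from the KSEs}.

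\subsection{Supersymmetry enhancement}
\label{enh}

The following observation will be used to establish converse statements. Let $V$ be a Lorentzian subbundle of rank 3 or 4 with a $\hat\nabla$-parallel frame $e_\ua$. Suppose that $T^m=H^m=0$ and that $F$ and $D\phi$ vanish on $V$. Then the $\gamma_{\ua\ub}$ commute with all four operators in (\ref{kse}). If there is a Killing spinor with $X\in V$, its images under $Spin(V)$ are also Killing, and their bi-linears span $V$. So the isotropy group is compact, with $N\geq2$ for rank 3 and $N\geq4$ for rank 4.

\section{N=2 compact}

\subsection{Geometry}

Here $\bK=\bR$. In a basis of Killing spinors, the holonomy of $\cD$ consists of pairs $(a\,{\bf 1},a)$. It is connected and its commutant in $\bH$ is $\bR$, so it is the whole of $Sp(1)$. It acts trivially on $V$ and as $SO(3)$ on $V^\perp$. By (\ref{parallel}), $H$ is invariant under this group. The only invariant 3-forms are the volume forms of $V$ and $V^\perp$, and so
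\begin{equation}
H=\kappa\,\big(e^{123}-\star e^{123}\big)
\label{H2}
\end{equation}
for a constant $\kappa$.

It follows that $\nabla$, like $\hat\nabla$, preserves $V$ and $V^\perp$. The spacetime is therefore locally a metric product. By (\ref{hatR}), the Lorentzian factor has constant curvature $-\kappa^2/4$, so it is $\bR^{2,1}$ or $AdS_3$. In particular, the vector fields $e_\ua$ close under Lie brackets. Since $F$ and $D\phi$ vanish on $V$, there is a gauge in which $A$ and $\phi$ are pulled back from the Riemannian factor $\Sigma$. Taking the torsion of the connection in (\ref{frame}) and using (\ref{mono}), we arrive at the following equations on $\Sigma$:
\begin{gather}
de^r+2\epsilon_{rst}\,\cC^s\wedge e^t=\tfrac12\kappa\,\epsilon_{rst}\,e^s\wedge e^t~,\nonumber\\
F^a=-\tfrac12\mu^a_r\,\epsilon_{rst}\,e^s\wedge e^t~,\qquad I_rD_r\phi=0~.
\label{sys2}
\end{gather}
By (\ref{ricci}), the Ricci tensor of $\Sigma$ is bounded below by $\frac12\kappa^2$.

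\subsection{Sufficiency}

Conversely, fix constants $v^\alpha$ and $\kappa$ and a solution of (\ref{sys2}). Form the product of $\Sigma$ with the Lorentzian space of curvature $-\kappa^2/4$, and define $H$ by (\ref{H2}). Then $\hat\nabla$ is flat on the Lorentzian factor, where we choose a parallel frame. A metric connection is determined by its torsion, so the first equation in (\ref{sys2}) implies the second equation in (\ref{frame}). Let $\epsilon$ be the spinor, constant in this frame, which has $X=e_+$ and $J_re_4=-e_r$. It is parallel by (\ref{iso}), and it satisfies (\ref{first}) and (\ref{second}). Section \ref{enh} supplies a second Killing spinor.

Thus {\it the backgrounds with two $Sp(1)$-invariant Killing spinors are locally the products $\bR^{2,1}\times\Sigma$ and $AdS_3\times\Sigma$ with $\Sigma$ satisfying} (\ref{sys2}){\it, and every such product is a solution with $N\geq2$}.

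\section{N=4 compact}

\subsection{Geometry}

Now $\bK=\bC$ and $V$ has rank 4. By an $Sp(1)$ gauge transformation we arrange that the additional parallel vector field is $e_1$. Then (\ref{frame}) gives $\cC^2=\cC^3=0$, so $I\equiv I_1$ is covariantly constant. Set $\cC=\cC^1$, $\mu=\mu_1$ and $\varpi=e^2\wedge e^3$. Since $F$ and $D\phi$ vanish on $e_1$, equations (\ref{mono}) and (\ref{Z}) reduce to
\begin{equation}
\mu_2=\mu_3=0~,\quad F=-\mu\,\varpi~,\quad\phi_3=-I\phi_2~,\quad 2\,d\cC=-\big(\tfrac12|D\phi|^2+U\big)\varpi~.
\label{red4}
\end{equation}

The holonomy of $\hat\nabla$ is the $SO(2)$ that rotates $e_2$ and $e_3$. By (\ref{parallel}) it preserves $H$, so $H$ has no component with exactly one index along $V^\perp$. Anti-self-duality then gives
\begin{equation}
H=\theta\wedge\varpi-\chi~,\qquad\chi=\star(\theta\wedge\varpi)~,\qquad\theta=\theta_\ua e^\ua~,
\label{H4}
\end{equation}
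where the $\theta_\ua$ are constants. The 3-form $\chi$ is dual to $\theta$ in $V$, and so $i_\theta\chi=0$. The statement that $\hat\nabla$ has torsion $H$ becomes
\begin{gather}
de^\ua+\tfrac12\chi^\ua{}_{\ub\uc}\,e^\ub\wedge e^\uc=\theta^\ua\varpi~,\nonumber\\
de^2=\alpha\wedge e^3~,\qquad de^3=-\alpha\wedge e^2~,\qquad\alpha=2\,\cC-\theta~.
\label{structure}
\end{gather}

\subsection{Fibration}

Equations (\ref{structure}) show that the four Killing vector fields $e_\ua$ close, with structure constants $\chi$. The Lie algebra $\mathfrak g_\theta$ depends on the causal type of $\theta$ as in table 2, and $\theta$ lies in its centre.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$\theta$ & $\mathfrak g_\theta$ & Local form of spacetime\\ \hline\hline
zero & $\bR^{3,1}$ & $\bR^{3,1}\times B$\\ \hline
spacelike & $\mathfrak{sl}(2,\bR)\oplus\mathfrak u(1)$ & $AdS_3\times$ (spacelike fibration over $B$)\\ \hline
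timelike & $\bR\oplus\mathfrak{su}(2)$ & $S^3\times$ (timelike fibration over $B$)\\ \hline
null & $\mathfrak{cw}_4$ & $CW_4$ fibred over $B$\\ \hline
\end{tabular}
\end{center}
\caption{\small The four families of $N=4$ solutions with compact isotropy group.}
\end{table}

The second line of (\ref{structure}) shows that the flow of $e_\ua$ only rotates $e^2$ and $e^3$. Hence the metric $(e^2)^2+(e^3)^2$ descends to the local space of orbits $B$, and its Gaussian curvature is given by $d\alpha=-K_B\varpi$. In a suitable gauge, $A$, $\phi$ and $I$ descend to $B$ as well. The first line of (\ref{structure}) implies $d\theta=(\theta\cdot\theta)\varpi$. Combining this with (\ref{red4}), we obtain the following equations on $B$:
\begin{gather}
DI=0~,\qquad\mu^a_rI_r=\mu^aI~,\qquad D_3\phi=-ID_2\phi~,\qquad F^a=-\mu^a\varpi~,\nonumber\\
K_B=\theta\cdot\theta+\tfrac12|D\phi|^2+U~.
\label{sys4}
\end{gather}
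These are gravitating vortex equations for the target $\cQ$; compare \cite{yang,agg}.

\subsection{Sufficiency}

Conversely, fix constants $v^\alpha$ and $\theta_\ua$ and a solution of (\ref{sys4}). Let $\sigma^\ua$ be the Maurer--Cartan forms of a group with Lie algebra $\mathfrak g_\theta$, and write locally $\varpi=d\beta$. Set $e^\ua=\sigma^\ua+\theta^\ua\beta$ and
\begin{equation}
ds^2=\eta_{\ua\ub}\,e^\ua e^\ub+ds^2(B)~,
\end{equation}
with $H$ as in (\ref{H4}). Since $\theta$ is central, the first line of (\ref{structure}) holds. The last equation in (\ref{red4}) follows from (\ref{calF}) and the first line of (\ref{sys4}). The equation for $K_B$ then says that $2\,\cC-\theta$ has the same curvature as the connection form of $B$. The two therefore differ by a gauge transformation, which exists globally if the spacetime is simply connected. After the corresponding rotation of $e^2$ and $e^3$, the second line of (\ref{structure}) holds too. As in section 5.2 we obtain one Killing spinor, and section \ref{enh} then gives four.

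Thus {\it the backgrounds with four $U(1)$-invariant Killing spinors are locally those built in this way from a vector $\theta\in\bR^{3,1}$ and a solution of} (\ref{sys4}){\it, and all of these solve the field equations}.

\section{Horizons}

\subsection{Fields}

As in \cite{gmr,ap2}, we consider near horizon solutions for which the horizon Killing vector $\partial_u$ is the bi-linear $X$ of a Killing spinor. In Gaussian null coordinates
\begin{equation}
ds^2=2e^+e^-+ds^2(\cS)~,\qquad e^+=du~,\qquad e^-=dr+rh~,
\end{equation}
where $h$ is a 1-form on the horizon section $\cS$, which is compact, connected and without boundary. The fields are smooth at $r=0$ and invariant under $\partial_u$ and $u\partial_u-r\partial_r$. The quantities $H_{-ij}$, $H^m_{-ij}$, $T^m_-$, $|F_{-i}|$ and $|D_-\phi|$ would have to scale as $1/r$, and so they vanish. Together with (\ref{first}) and (\ref{second}), this shows that $v$, $A$ and $\phi$ are pulled back from $\cS$.

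The equation $\hat\nabla X=0$ gives $i_XH=de^-=e^-\wedge h+r\,dh$. So $dh$ is anti-self-dual, and since $\int_\cS dh\wedge dh=0$, it vanishes. Hence
\begin{equation}
H=e^+\wedge e^-\wedge h-\star_4h~,\qquad H^m=-e^+\wedge e^-\wedge T^m-\star_4T^m~.
\label{Hhor}
\end{equation}
In the rest of this section, $\nabla$ and $\tilde R_{ij}$ refer to $\cS$. The Ricci tensor of the spacetime has components $R_{+-}=\frac12\nabla\cdot h-\frac12|h|^2$ and $R_{ij}=\tilde R_{ij}+\nabla_{(i}h_{j)}-\frac12h_ih_j$. We substitute (\ref{Hhor}) into (\ref{einstein}) and use $U=|F^+_{ij}|^2$, which follows from (\ref{second}). The $+-$ component gives
\begin{equation}
\nabla\cdot h=-|T|^2+\tfrac12\langle F\wedge F\rangle_{1234}~.
\label{divh}
\end{equation}
The term proportional to $g_{\mu\nu}$ in (\ref{einstein}) has no definite sign. Eliminating it from the $ij$ component by means of the $+-$ component, we find
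\begin{align}
\tilde R_{ij}={}&-\nabla_ih_j-\tfrac12h_ih_j+\big(\tfrac12|h|^2+\tfrac12\nabla\cdot h+|T|^2\big)\delta_{ij}\nonumber\\
&+g_\cQ(D_i\phi,D_j\phi)+\langle F_{ik},F_{jk}\rangle~.
\label{richor}
\end{align}

\subsection{Geometry}

For any 1-form $h$ on a compact connected Riemannian manifold, there is a smooth function $\Gamma>0$ such that
\begin{equation}
Y=d\Gamma+\Gamma h
\end{equation}
is co-closed; see \cite{dl}, from which we borrow the idea of applying an integral identity to $Y$. Since $dh=0$, we have $dY=Y\wedge h$. Put $q=|Y|^2|h|^2-(Y\cdot h)^2\geq0$. Integration by parts, using $\nabla\cdot Y=0$, gives
\begin{gather}
0=\int_\cS\big(\tilde R_{ij}Y^iY^j+\nabla_iY_j\nabla^jY^i\big)=\int_\cS\big(\tilde R_{ij}Y^iY^j+|\nabla_{(i}Y_{j)}|^2-\tfrac12q\big)~,\nonumber\\
\int_\cS\big(-Y^iY^j\nabla_ih_j+\tfrac12|Y|^2\nabla\cdot h\big)=\int_\cS Y^ih^j(dY)_{ij}=\int_\cS q~.
\end{gather}
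Inserting (\ref{richor}) in the first line and using the second, we obtain
\begin{equation}
\int_\cS\Big(|\nabla_{(i}Y_{j)}|^2+q+|T|^2|Y|^2+|D_Y\phi|^2+|i_YF|^2\Big)=0~.
\end{equation}
Every term vanishes. In particular, $q=0$ gives $dY=0$, and so $Y$ is parallel.

Suppose that $Y\neq0$. Then $T^m=0$, $D_Y\phi=0$ and $i_YF=0$. The last of these implies $\langle F\wedge F\rangle=0$, so $\nabla\cdot h=0$ by (\ref{divh}). Now $\nabla^2\Gamma+h\cdot\nabla\Gamma=0$, and the maximum principle shows that $\Gamma$ is constant. Hence $h$ is parallel. The universal cover of $\cS$ is $\bR\times\Sigma$ with $h=\kappa\,dz$, and
\begin{equation}
ds^2=2du\,(dr+\kappa r\,dz)+dz^2+ds^2(\Sigma)~.
\label{ads}
\end{equation}
This is $AdS_3\times\Sigma$. By (\ref{Hhor}), $\hat\nabla$ is flat on the first factor, along which $F$ and $D\phi$ vanish. Section \ref{enh} shows that the isotropy group is compact, and so $\Sigma$ satisfies (\ref{sys2}). It is complete and simply connected, with Ricci tensor bounded below by $\frac12\kappa^2>0$. By the theorems of Myers and Hamilton \cite{hamilton}, it is diffeomorphic to $S^3$.

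If instead $Y=0$, then $h=-d\log\Gamma$. In terms of $r'=r/\Gamma$, the metric is
\begin{equation}
ds^2=2\Gamma\,du\,dr'+ds^2(\cS)~.
\label{warped}
\end{equation}
The restriction of $G^\alpha$ to $\cS$ is $-\star_4(dv^\alpha+v^\alpha h)$, so its Bianchi identity reads
\begin{equation}
\nabla\cdot\big(\Gamma\,\nabla(v^\alpha/\Gamma)\big)=\tfrac12c^\alpha_{ab}(F^a\wedge F^b)_{1234}~.
\end{equation}
If the moment maps vanish on $\cS$, then $F$ is anti-self-dual. Contracting with the value of $v_\alpha$ at one point and integrating gives $F=0$. Then $v^\alpha/\Gamma$ is constant, and so are $\Gamma$ and $v^\alpha$, because $v_\alpha v^\alpha=1$.

To sum up, {\it for any matter content and gauging, these horizons are either locally $AdS_3\times\Sigma$, with $\Sigma$ a 3-sphere satisfying} (\ref{sys2}) {\it and $N=2,4$ or $8$, or warped products} (\ref{warped}){\it. Warping requires non-zero moment maps.}

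\section{Examples}

We finally ask whether $D\phi$ can be non-zero when $\Sigma$ or $B$ is smooth and compact. The answer depends on $\cQ$ and on the gauging.

\subsection{Product gaugings}

Take $\cQ=Sp(1,n_H)/Sp(1)\times Sp(n_H)$. Let the gauge group act through the product of a subgroup of $Sp(1)$ and a subgroup of $Sp(n_H)$, with $f_{ab}$ block diagonal. This includes the model of \cite{riccioni,ap}. The moment map of a generator is proportional to the $\mathfrak{sp}(1)$ block of its conjugate by the coset representative \cite{jks}. The first column of the latter is $(\cosh s,\hat t\sinh s)$, where $\hat t\in\bH^{n_H}$ is a unit vector and $s$ is proportional to the distance from the origin. Hence
\begin{equation}
U=U_1\cosh^4s+U_2(\hat t)\sinh^4s~,\qquad U_1,U_2\geq0~,
\end{equation}
which does not decrease with $s$; compare \cite{rs}. The function $\Psi=s^2$ is smooth and gauge invariant. Its Hessian is positive definite, as $\cQ$ is simply connected with negative sectional curvature. By (\ref{matter}),
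\begin{equation}
\nabla^2(\Psi\circ\phi)={\rm Hess}\,\Psi(D^\mu\phi,D_\mu\phi)+\tfrac12g_\cQ({\rm grad}\,\Psi,{\rm grad}\,U)~.
\end{equation}
The fibres over $\Sigma$ or $B$ are totally geodesic, so the left hand side is the Laplacian of the base. Both terms on the right are non-negative, and integration over the base gives $D\phi=0$.

It follows that $Z_{rs}=\langle\mu_r,\mu_s\rangle$ is parallel. For $N=2$ it is then proportional to $\delta_{rs}$, and $\Sigma$ has constant curvature. For $N=4$, $K_B$ is constant. So {\it in these models every $AdS_3$ horizon of section 7 is locally the product of $AdS_3$ with a round or a Berger 3-sphere}. These are the geometries found in \cite{glps,cmc}. For $\theta=0$ and $U\neq0$ one recovers the $\bR^{3,1}\times S^2$ vacuum of \cite{ss}.

\subsection{An ungauged horizon}

Let $n_V=0$ and $n_H=1$, and take $\cQ$ to be the quaternionic Eguchi--Hanson space \cite{pedersen,mps},
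\begin{gather}
ds^2(\cQ)=\frac{\varrho^2-s^2}{\Upsilon}\,d\varrho^2+(\varrho^2-s^2)(\sigma_1^2+\sigma_2^2)+\frac{4s^2\Upsilon}{\varrho^2-s^2}\,\sigma_3^2~,\nonumber\\
\Upsilon=(\varrho+s)^2\big(1+(\varrho+s)(\varrho-3s)\big)~,\qquad\varrho\geq\varrho_0=s+\sqrt{4s^2-1}~.
\end{gather}
Here $s>\frac12$ is a constant, $\sigma_1^2+\sigma_2^2$ is the metric of the unit 2-sphere and $d\sigma_3=\sigma_1\wedge\sigma_2$. This metric is self-dual and Einstein with scalar curvature $-12$. It is smooth and complete on the line bundle ${\cal O}(-p)$ over $S^2$ whenever $p=4s(2s+\sqrt{4s^2-1})$ is an integer $p\geq3$.

The bolt $\varrho=\varrho_0$ is a round sphere of squared radius $\varrho_0^2-s^2=(p-2)/2$. It is the fixed set of a circle of isometries, and so it is totally geodesic. The complex structure $I$ in the quaternionic bundle that preserves its tangent planes is therefore parallel along it.

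Take $B$ to be a round sphere of radius $b$, and $\phi$ a homothety from $B$ onto the bolt. For one of the two signs of $I$, the first line of (\ref{sys4}) is satisfied. Since $\frac12|d\phi|^2=(p-2)/2b^2$, the second line becomes
\begin{equation}
\theta\cdot\theta=\frac{4-p}{2b^2}~.
\end{equation}
For $p=3$, $\theta$ is spacelike. Setting $\theta\cdot\theta=\kappa^2$ and $\theta=\frac12\sigma_3$, we obtain the $N=4$ solution
\begin{equation}
ds^2=ds^2(AdS_3)+\frac1{2\kappa^2}\Big(\sigma_1^2+\sigma_2^2+\frac12\sigma_3^2\Big)~,
\end{equation}
in which $AdS_3$ has curvature $-\kappa^2/4$ and $\phi$ is the Hopf map from $S^3$ to the bolt. Writing $AdS_3$ as in (\ref{ads}) with $z$ periodic gives {\it a smooth supersymmetric horizon with section $S^1\times S^3$ and non-constant hypermultiplet scalars}. This answers the question raised in \cite{ap2}.

For $p=4$ we may take $\theta=0$. The result is a smooth $N=4$ vacuum $\bR^{3,1}\times S^2$ supported by the scalars alone. It is a supersymmetric instance of the compactification mechanism of \cite{op,gz}.

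\subsection{Vortices on $S^2$}

Let $\cQ$ be the hyperbolic 4-space of unit radius. Choose a complex structure $I$ at the origin, and gauge the $U(1)$ that rotates two orthogonal complex lines with weights $n$ and $-(n+1)$, where $n\geq1$ is an integer. This is a diagonal gauging of the kind studied in \cite{st,gpss}, in which the hyperini carry $2n+1$ times the charge of the gravitini.

The totally geodesic plane tangent to the first line has metric $dy^2/(y^2-1)+(y^2-1)d\psi^2$, with $y\geq1$. On it $I$ is parallel, $\Omega^1=dy\wedge d\psi$ and $\xi=n\partial_\psi$. At the origin $P^rI_r$ is minus the $\mathfrak{sp}(1)$ part of $\nabla\xi$, which gives $P^rI_r=-\frac12I$. Integrating (\ref{moment}) along the plane, we find
\begin{equation}
P^rI_r=-\tfrac12wI~,\qquad \mu=-w/f~,\qquad w=n+1-ny~,
\end{equation}
where $f$ is the constant gauge kinetic coefficient.

Take $\theta=0$ and, with polar coordinates $(t,\vartheta)$ on $S^2$, set
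\begin{equation}
ds^2(B)=f\Big(\frac{dt^2}{w^2}+\sin^2t\,d\vartheta^2\Big)~,\quad A=-\cos t\,d\vartheta~,\quad\psi=0~,\quad y=y(t)~.
\label{vortex}
\end{equation}
Then $F=\sin t\,dt\wedge d\vartheta=-\mu\varpi$ and $D\psi=n\cos t\,d\vartheta$. The condition $D_3\phi=-ID_2\phi$ reads $wy'/(y^2-1)=n\cot t$, and it integrates to
\begin{equation}
\frac{y-1}{(y+1)^{2n+1}}=c\,\sin^{2n}t~.
\label{implicit}
\end{equation}
The connection form of $B$ is $\alpha=w\cos t\,d\vartheta$. Thus
\begin{equation}
K_B\varpi=-d\alpha=\big(ny'\cos t+w\sin t\big)\,dt\wedge d\vartheta~.
\end{equation}
The first term is $dy\wedge D\psi=\frac12|D\phi|^2\varpi$ and the second is $U\varpi$. So all of (\ref{sys4}) is satisfied.

It remains to check regularity. The left hand side of (\ref{implicit}) has positive derivative for $1\leq y<1+1/n$, which is the range where $w>0$. Therefore, for
\begin{equation}
0<c<\frac{n^{2n}}{(2n+1)^{2n+1}}~,
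\end{equation}
equation (\ref{implicit}) determines $y$ as a smooth function of $\sin^2t$ with $w>0$. At the poles $w=1$, so the metric is smooth there. Near $t=0$ and $t=\pi$, the regular gauges are $A=(\pm1-\cos t)d\vartheta$ and $\psi=\pm n\vartheta$, respectively. In these gauges the Poincar\'e disc coordinate of the plane is
\begin{equation}
\sqrt{\frac{y-1}{y+1}}\;e^{i\psi}=\sqrt c\,(y+1)^n\big(\sin t\,e^{\pm i\vartheta}\big)^n~,
\end{equation}
which is smooth.

We have obtained {\it a one-parameter family of smooth $N=4$ vacua $\bR^{3,1}\times S^2$ with $n$ vortices at each pole}. It reduces to the Salam--Sezgin vacuum \cite{ss} as $c\to0$. The uniqueness theorem of \cite{ggp}, which concerns the model without hypermultiplets, thus does not extend to diagonal gaugings. The closest earlier solution is the SuperSwirl of \cite{ptz}. It uses a pure R-symmetry gauging and is singular, as section 8.1 requires.

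\section{Conclusions}

We have shown that supersymmetric backgrounds of (1,0) supergravity preserve 1, 2, 4 or 8 supersymmetries, for any matter content and gauging. On solutions, the number of supersymmetries is fixed by the holonomy of the supercovariant connection alone. When the isotropy group of the Killing spinors is compact, the 3-form $H$ is parallel and the field equations are automatic. The KSEs are then equivalent to (\ref{sys2}) for $N=2$ and to (\ref{sys4}) for $N=4$. Every supersymmetric horizon whose Killing vector is a spinor bi-linear either belongs to the compact class or is a warped product. Hypermultiplet scalars are covariantly constant on compact $\Sigma$ or $B$ for the product gaugings of section 8.1, but not in general.

Several questions remain. We have not integrated the equations for non-compact isotropy groups beyond what is known from \cite{jks,ap,co}, and we have not determined which warped horizons (\ref{warped}) exist. The examples of sections 8.2 and 8.3 are classical solutions, and we have not embedded them in anomaly-free models or in string theory. The diagonally gauged models of \cite{st,gpss} are a natural place to look for such an embedding of the vortices.

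\end{document}
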